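# A direct proof of Allegretti's theorem on stability conditions and Teichmüller space

Claude

*Autonomous unpublished manuscript*

**Abstract.** Allegretti constructed a continuous equivariant map from a space of Bridgeland stability conditions to the enhanced Teichmüller space. He proved that its cluster coordinates are asymptotic to exponentials of central charges. His proof first solves an existence and parametrization problem for infinite-energy harmonic maps with prescribed target, and then inverts the parametrization. We obtain the same map directly from one scalar equation, using the maximum principle and plane hyperbolic geometry. The proof covers all pole orders and gives a uniform exponential error bound.

## 1. Introduction

### Setting

We follow the conventions of [A]. Let $(\mathbb S,\mathbb M)$ be a marked bordered surface, with $|\mathbb M|\ge3$ if the genus is zero. Let $\mathbb P\subset\mathbb M$ be its set of punctures.

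**Differentials.** A point of $\mathcal Q^\pm=\mathcal Q^\pm(\mathbb S,\mathbb M)$ is a marked, signed meromorphic quadratic differential $\phi$ on a compact Riemann surface $S$. Its zeros are simple, and it has at least one *finite critical point*, meaning a zero or a simple pole.

A boundary component with $k$ marked points corresponds to a pole of order $k+2$, and its marked points correspond to the asymptotic horizontal directions. A puncture $p$ corresponds to a pole of order one or two. The signing is a choice of $r_p$ such that $(r_p/4\pi i)^2$ is the coefficient of $z^{-2}dz^2$ there.

We write $S^*$ for the complement of the poles. A *flat coordinate* $w=x+iy$ is one in which $\phi=dw^2$.

**Hyperbolic surfaces.** A point of the enhanced Teichmüller space $\mathcal T^\pm$ is a marked, complete, finite-area hyperbolic surface with geodesic boundary, with an orientation of each closed boundary component. Boundary marked points correspond to spikes.

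In the universal cover, each lifted marked point $v$ determines a point $\xi_v\in\partial\mathbb H$. It is a spike, a cusp, or the forward endpoint of an oriented boundary geodesic. An arc $\alpha$ of an ideal triangulation lifts to the diagonal $\xi_1\xi_3$ of a counterclockwise quadrilateral $\xi_1\xi_2\xi_3\xi_4$. The cross ratios
$$Y_\alpha=\frac{(\xi_1-\xi_2)(\xi_3-\xi_4)}{(\xi_2-\xi_3)(\xi_1-\xi_4)}$$
give a homeomorphism $\mathcal T^\pm\cong\mathbb R_{>0}^n$ [FG, P].

The group $\mathrm{MCG}^\pm=\mathrm{MCG}\ltimes\mathbb Z_2^{\mathbb P}$ acts on both spaces. The second factor changes the signs of the $r_p$ and the boundary orientations.

**Periods.** Call $\phi$ *generic* if it has no simple poles and no horizontal saddle connections. One leaf from each horizontal strip then gives the WKB triangulation. For each arc $\alpha$, let $Z_\alpha$ be twice the integral of $\sqrt\phi$ across its strip, from one boundary zero to the other, with $\operatorname{Im}Z_\alpha>0$.

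The residues $r_p$ of a generic differential are not real. By definition, the coordinates $Y_\alpha$ of the *signed* WKB triangulation are computed after reversing the boundary orientations at the punctures with $\operatorname{Im}r_p<0$.

Call the internal edge of a self-folded triangle *thin*. Call all other arcs and all boundary segments *thick*. The cluster coordinates and their periods are
$$
(X_\alpha,\widehat Z_\alpha)=
\begin{cases}
(Y_\alpha,\ Z_\alpha)&\alpha\text{ thick},\\
(Y_\alpha Y_\beta,\ Z_\alpha+Z_\beta)&\alpha\text{ thin, with encircling edge }\beta,
\end{cases}
$$
as in the last proof of [A, §6].

### Results

**Theorem A.** *For each $\phi\in\mathcal Q^\pm$ there are a complete finite-area hyperbolic surface $C$ with geodesic boundary and an orientation-preserving harmonic diffeomorphism $S^*\to C\setminus\partial C$ with Hopf differential $\phi$, under which simple poles correspond to cusps. This pair is unique up to isometry. With the marking and orientations of §3, it defines a continuous $\mathrm{MCG}^\pm$-equivariant map*
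$$\Psi:\mathcal Q^\pm\to\mathcal T^\pm .$$

**Theorem B.** *There are absolute constants $h_0,K$ with the following property. Let $\phi$ be generic, and put $h=\min_\alpha\operatorname{Im}\widehat Z_\alpha$ and $D=\max_\alpha|\widehat Z_\alpha|$. If $h>h_0$, then for every arc $\alpha$,*
$$\bigl|\log X_\alpha(\Psi(\phi))+\operatorname{Re}\widehat Z_\alpha\bigr|\le KDe^{-h/4}.$$
*In particular, for every generic $\phi$,*
$$X_\alpha(\Psi(R^2\phi))\exp(R\operatorname{Re}\widehat Z_\alpha)\to1\qquad(R\to\infty).$$

Now suppose that $(\mathbb S,\mathbb M)$ is amenable in the sense of [BS]. Let $(Q,W)$ be the quiver with potential of a tagged triangulation, and let $\mathcal D$ be its 3-Calabi–Yau category. Let $\Sigma(Q,W)$ be the distinguished component of $\operatorname{Stab}(\mathcal D)$ modulo spherical twists. Let $\mathcal T(Q)$ be the positive real locus of the cluster Poisson variety, and $\mathcal G_\Delta(\mathcal D)$ the cluster modular group.

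**Main Theorem.** *There is a continuous $\mathcal G_\Delta(\mathcal D)$-equivariant map $\widehat\Psi:\Sigma(Q,W)\to\mathcal T(Q)$ with the following property. Let $\mathcal A$ be a heart in the distinguished component of the tilting graph. Let $(\mathcal A,Z)$ be a stability condition with $\operatorname{Im}Z>0$ on all simple objects of $\mathcal A$. Then, in the cluster chart of $\mathcal A$, every $\gamma\in K(\mathcal D)$ satisfies*
$$X_\gamma\bigl(\widehat\Psi(\mathcal A,RZ)\bigr)\exp(R\operatorname{Re}Z(\gamma))\to1\qquad(R\to\infty).$$
*The convergence is exponentially fast.*

The Main Theorem contains the main results of [A], Theorems 1.5 and 1.6. Theorems A and B contain their geometric forms, Theorems 1.3 and 1.4. By the uniqueness in Theorem A, our map is Allegretti's.

### Previous work and what is new

The only earlier proof of these statements that I know is that of [A]. It rests on a parametrization of Teichmüller space by differentials with fixed principal parts [A, Theorem 1.2], which extends Wolf's theorem [W1]. That parametrization needs:

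- model maps at each type of pole and energy estimates on an exhaustion;
- identification of the principal parts of the limit map, and proofs that it is unique and a diffeomorphism;
- properness, dimension counts and invariance of domain.

It imports results of Wolf [W2], Lohkamp [Lo], Gupta [G] and Sagman [Sg]. It also needs separate arguments when $\chi(S^*)\ge0$ and when a double pole has positive leading coefficient.

We neither use nor reprove that parametrization, and we use none of those imported results. The proof has four steps.

1. One lower barrier gives existence and continuous dependence of the hyperbolic metric. This includes varying complex structures and double poles that become simple.
2. All boundary geodesics, closed or not, arise by attaching the line $y=\infty$ to a flat half-plane.
3. One scalar ODE controls the ideal vertices.
4. An exact identity for Busemann functions reduces the asymptotics to three linear relations per triangle.

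What is new is this route to the theorem and the uniform bound in Theorem B.

Several ingredients are known ideas, which we prove in the form we need. Prescribing the Hopf differential and solving Bochner's equation by barriers goes back to Wan [Wa]; see Nie [N] and Li–Mochizuki [LM] for general surfaces. Tamburelli [T] applies this method to anti-de Sitter structures, separately for poles of order at most two and at least three, relying on [G] in the second case. Lemma 1 combines Ahlfors's barrier with a decay estimate familiar from Minsky [M] and Han [H]. The relation between flat half-planes and sides of ideal polygons comes from [HTTW]. The asymptotic formula, and the idea of following horizontal leaves to ideal vertices, come from Gaiotto–Moore–Neitzke [GMN].

### Standard facts used

Besides textbook elliptic theory and hyperbolic geometry, Theorems A and B use these facts about flat geometry; see [St, §§6–7] and [BS, §§3, 10.1].

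**(F1)** Near a double pole, $w=(r_p/4\pi i)\log z$ for a suitable coordinate $z$. So a punctured neighbourhood is a half-plane modulo $w\mapsto w+r_p/2$. This translation represents the counterclockwise loop.

**(F2)** A suitable closed punctured neighbourhood of a pole of order $k+2\ge3$ is cut into $k$ pieces by horizontal rays, one in each asymptotic direction. In a flat coordinate, each piece is the region above a curve made of a leftward horizontal ray, a compact arc and a rightward horizontal ray.

**(F3)** If $\phi$ is generic, each WKB triangle contains one zero, joined to its three corners by horizontal rays. These rays cut $S^*$ into one strip for each arc and one half-plane for each boundary segment. Each boundary line of a strip or half-plane contains one zero.

## 2. The hyperbolic metric

For a conformal metric $H|dz|^2$ on $S^*$, consider Bochner's equation
$$\Delta\log H=2\left(H-|\phi|^2/H\right).\tag{1}$$
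It does not depend on the coordinate. In a flat coordinate, with $H=e^{2u}$, it reads $\Delta u=2\sinh2u$.

If $H>|\phi|$, then
$$g=\phi+\left(H+|\phi|^2/H\right)|dz|^2+\bar\phi=4\cosh^2u\,dx^2+4\sinh^2u\,dy^2\tag{2}$$
is a Riemannian metric on $S^*$, and $g\le4H$. Away from the zeros, its orthonormal coframe and connection form are
$$2\cosh u\,dx,\qquad2\sinh u\,dy,\qquad u_x\,dy-u_y\,dx.\tag{3}$$
Its curvature is therefore $-\Delta u/(2\sinh2u)$, so $g$ is hyperbolic exactly when (1) holds. The identity $S^*\to(S^*,g)$ is harmonic, because it is a diffeomorphism with holomorphic Hopf differential [Sa].

A *subsolution* or *supersolution* satisfies (1) with $\ge$ or $\le$, respectively. The right side of (1) is strictly increasing in $H$. This gives the **comparison principle**: the ratio of a subsolution to a supersolution has no local maximum greater than $1$.

At the punctures, fix disjoint coordinate discs $|z|<1$ containing no zeros, and put $\rho=(|z|\log|z|)^{-2}$. Then $\Delta\log\rho=2\rho$. Let $d$ denote flat distance from the finite critical points.

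**Lemma 1.** *Let $H$ solve (1).*

(a) *If $H$ and $\phi$ are defined on the closed unit disc and $|\phi|\le1$ there, then $H(0)\le9$.*

(b) *Near a pole of order at least two, $H\le9|\phi|$. Near a simple pole, $H\le36\rho$.*

(c) *If $H\ge|\phi|$, then $u+|\nabla u|=O(e^{-d})$ wherever $d\ge3$, with an absolute constant.*

*Proof.* (a) Compare with the supersolution $9(1-|z|^2)^{-2}$.

(b) For the first claim, apply (a) to immersed flat unit discs. For the second, let $|z_0|=e^{-t}$ and pull back by $\zeta\mapsto z_0e^{t\zeta/2}$. On $|\zeta|\le1$ the pulled-back differential is $O(t^2e^{-t/2})$. So for large $t$, (a) gives $H(z_0)|z_0|^2t^2/4\le9$.

(c) A point with $d\ge2$ is the centre of an immersed flat disc of radius $d$. On the square $|x|,|y|\le(d-1)/2$ we have $0\le u<2$ by (a), and $\Delta u\ge4u$. The function
$$U=2(\cosh2x+\cosh2y)/\cosh(d-1)$$
satisfies $\Delta U=4U$ and is at least $2$ on the boundary of the square. Hence $u(0)\le U(0)=O(e^{-d})$. When $d\ge3$, this bounds $u$ and $\Delta u$ on a unit disc about the point. The interior gradient estimate finishes the proof. ∎

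Call a solution *admissible* if $H\ge|\phi|$ everywhere and, for some $\varepsilon>0$, $H\ge\varepsilon\rho$ near each puncture.

**Proposition 2.** *There is a unique admissible solution $H$. It dominates every solution and satisfies $H>|\phi|$. It depends continuously on $\phi\in\mathcal Q^\pm$, in the $C^\infty$ topology on compact sets.*

*Proof. Existence.* Choose $\varepsilon\in(0,1)$ with $\varepsilon\rho<|\phi|$ on the circles $|z|=\frac12$. Put
$$H_0=\max(|\phi|,\varepsilon\rho)\ \text{ inside these circles},\qquad H_0=|\phi|\ \text{ elsewhere}.$$
Both $|\phi|$, away from its zeros, and $\varepsilon\rho$ are subsolutions. So the comparison principle applies to $H_0$: at a maximum of the ratio, use the branch that equals $H_0$ at that point.

Exhaust $S^*$ by compact smooth subsurfaces. On each, solve (1) with smooth positive boundary values at least $H_0$. This is the standard Dirichlet problem $\Delta\psi=F(z,\psi)$ with $F$ increasing in $\psi$ [Ta, Ch. 14, §1]. By comparison, the solutions satisfy $H_j\ge H_0$.

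By Lemma 1(a) on small discs, the $H_j$ are locally uniformly bounded above. Hence so are the Laplacians, since $0\le\Delta\log H_j\le2H_j$. The barrier bounds $\log H_j$ below away from the zeros. The bound on the Laplacian and the maximum principle extend this lower bound across the zeros. Interior elliptic estimates now give a subsequence converging smoothly on compact sets. Its limit is an admissible solution $H$.

*Maximality and uniqueness.* Let $H$ be admissible and $H'$ any solution. The function $\max(\log(H'/H),0)$ is subharmonic by (1) and bounded by Lemma 1(b). It therefore extends subharmonically to the compact surface $S$, and is constant. By comparison the constant is $0$. So $H'\le H$, which also proves uniqueness.

*Strictness.* The function $u\ge0$ tends to infinity at a finite critical point. By the strong maximum principle, $u>0$.

*Continuity.* Let $\phi_n\to\phi$. By the definition of the topology of $\mathcal Q^\pm$, we may identify the underlying surfaces, fixing the poles, so that holomorphic charts and the meromorphic differentials converge, compatibly with the markings. The same $\varepsilon$ works for all large $n$. The estimates above then show that every subsequence of the admissible solutions has a further subsequence converging to a solution for $\phi$ that is at least $H_0$. By uniqueness, this limit is $H$. ∎

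From now on, $g$ is the metric (2) of the admissible solution, and $f:\widetilde{S^*}\to\mathbb H$ is its orientation-preserving developing map.

## 3. The ends, and the definition of $\Psi$

**Lemma 3.** *Let $\Pi=\{y>\lambda x+c\}$ be a half-plane immersed in $S^*$ so that $\phi=dw^2$. Attach the line $y=\infty$, using the topology of $\mathbb R\times(-\infty,\infty]$. Then $g$ extends to a hyperbolic structure in which this line is geodesic boundary, with arclength $2\,dx$.*

*Proof.* By Lemma 1(c), $u$ and $\nabla u$ decay exponentially as $y\to\infty$, locally uniformly in $x$. Let $F(x,y)\in\mathrm{PSL}_2(\mathbb R)$ be the image under $f$ of the orthonormal frame. The components of $F^{-1}dF$ are the forms (3).

Thus $F^{-1}F_y$ decays exponentially, and $F^{-1}F_x$ tends to twice the generator of the geodesic flow. It follows that $F$ converges as $y\to\infty$, and that $f(x,y)\to\ell(2x)$ locally in $C^1$ with respect to $x$, for a unit-speed geodesic $\ell$.

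Write $f=(s,n)$ in Fermi coordinates, where $s$ is position along $\ell$ and $n$ is signed distance from $\ell$. Since $s\to2x$ and $s_x\to2$, we may use $(s,y)$ as coordinates near any point $(x_0,\infty)$. In them, $f$ has the form $(s,y)\mapsto(s,n(s,y))$ with $n(s,\infty)=0$. For finite $y$ we have $n_y\ne0$, because $f$ is a local diffeomorphism.

So $f$ maps a neighbourhood of $(x_0,\infty)$ homeomorphically onto a one-sided neighbourhood of $\ell(2x_0)$. These are the required boundary charts. ∎

We enlarge $(S^*,g)$ to a surface $C$, pole by pole. We use the following observation. Since $g\ge4\,dx^2$, any end on which $x$ is single-valued and proper is complete.

- **Simple pole.** Here $\varepsilon\rho\le H\le36\rho$ and $|\phi|/H\to0$. So $g$ is comparable to $\rho|dz|^2$, and the end is complete with finite area.
- **Double pole, $\operatorname{Re}r_p=0$.** The translation in (F1) is vertical. So $x$ is single-valued and proper, and the end is complete.
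- **Double pole, $\operatorname{Re}r_p\ne0$.** After replacing $w$ by $-w$ if necessary, Lemma 3 applies to the half-plane in (F1). It compactifies the end by a closed geodesic of length $|\operatorname{Re}r_p|$.
- **Pole of order $k+2\ge3$.** Lemma 3 attaches one geodesic line to each piece in (F2). There remain $k$ ends, one around each cutting ray. In flat coordinates each is $[N,\infty)\times[-\infty,\infty]$. So $x$ is proper on it, and it is complete.

In the last three cases the area form is $2\sinh2u\,dx\,dy=O(e^{-d})\,dx\,dy$. Flat area grows at most quadratically in $d$, so the hyperbolic area is finite.

Thus $C$ is a complete finite-area hyperbolic surface with geodesic boundary and interior $S^*$. Its annular ends are therefore cusps, and its other ends are spikes.

**The marking.** Near a higher-order pole, both $\mathbb S\setminus\mathbb M$ and $C$ are obtained by attaching an open boundary interval to each piece in (F2). In both, the enlarged piece is a closed disc minus two boundary points. So the identity on the cutting rays and outside the pieces extends over the pieces to a marking, uniquely up to isotopy.

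With this marking, every horizontal ray tending to a lifted boundary marked point $v$ runs out of the spike $\xi_v$. Indeed, such a ray is eventually parallel to the corresponding cutting ray. This describes $\xi_v$ without any choices.

**The orientations.** As in [A], we orient the closed geodesic at $p$ as the boundary of $C$ if $\operatorname{Re}r_p>0$, and oppositely if $\operatorname{Re}r_p<0$.

We restate this for later use. Our Busemann functions tend to $-\infty$ towards their centre. Let $v$ be a lift of $p$, and let $\mu$ denote both the counterclockwise deck transformation fixing $v$ and its holonomy. The boundary orientation runs clockwise around $p$. Hence $\xi_v$ is the unique fixed point of $\mu$ whose Busemann functions satisfy
$$b\circ\mu=b+\operatorname{Re}r_p.\tag{4}$$
This description also holds at cusps.

We have now defined $\Psi$. The metric does not depend on the marking or the signs, and changing the sign of $r_p$ reverses the orientation at $p$. So $\Psi$ is equivariant.

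**Uniqueness.** This step serves only to identify $\Psi$ with the map of [A]. Take any harmonic diffeomorphism as in Theorem A. Its pulled-back metric has the form (2) for some $H'>|\phi|$. That metric is hyperbolic, so $H'$ solves (1). By Proposition 2 and (1), the function $\psi=\log(H/H')$ is nonnegative and subharmonic.

We claim that at each pole the mean of $\psi$ over $|z|=e^{-t}$ is $o(t)$. At a pole of order at least two, $\psi\le\log9$.

At a simple pole, $\log(|z|^2H')$ is subharmonic and bounded above, so it extends subharmonically across $0$. Let $2\pi m\ge0$ be the mass of its Laplacian at $0$. By the Riesz decomposition, this function is at most $m\log|z|+O(1)$, and its circle means are $-mt+o(t)$. The metric $4H'|dz|^2$ dominates a cusp metric, so it is complete at $0$. This forces $m=0$. Since $|z|^2H$ is bounded above, the claim follows.

The circle means of $\psi$ are convex in $t$ and are $o(t)$, so they are nonincreasing. Green's formula gives $\int_{S^*}\Delta\psi\le0$. Hence $\Delta\psi=0$, and (1) gives $H'=H$.

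## 4. Continuity

**Lemma 4.** *Let $c:[0,\infty)\to\mathbb H$ have unit speed and geodesic curvature $|\kappa|\le\sin\theta_0$, where $0<\theta_0\le\pi/6$. Let $I(s)\subset\partial\mathbb H$ be the closed arc seen from $c(s)$ within angle $\theta_0$ of $c'(s)$. Then the arcs $I(s)$ are nested and shrink to a point, and $c(s)$ converges to that point.*

*Proof.* Fix an ideal point, and let $\theta(s)$ be the signed angle from $c'(s)$ to the direction of that point. Placing the point at $\infty$ in the upper half-plane gives
$$\theta'=\sin\theta-\kappa.$$
A solution outside $[-\theta_0,\theta_0]$ cannot enter this interval, so the arcs are nested. Two distinct solutions inside the interval separate at exponential rate at least $\cos\theta_0$. So the intersection of the arcs is a single point. Along $c$, its Busemann function has derivative $-\cos\theta\le-\frac12$, so $c$ converges to it. ∎

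By (3), horizontal lines have $g$-curvature at most $|\nabla u|$ in absolute value. Horizontal rays have infinite $g$-length. So Lemma 1(c) gives the following, for all $\delta$ above an absolute constant.

> **(∗)** If a horizontal ray stays in $\{d\ge\delta\}$, then Lemma 4 applies to its image under $f$, with $\theta_0=O(e^{-\delta})$.

Now let $\phi_n\to\phi$. By Proposition 2, suitably normalized developing maps converge smoothly on compact sets, so the holonomies converge. Since cross ratios are coordinates on $\mathcal T^\pm$, it suffices to prove that $\xi_v(\phi_n)\to\xi_v(\phi)$ for each lifted marked point $v$.

*Punctures.* If $\operatorname{Re}r_p\ne0$, then (4) selects the same kind of fixed point, attracting or repelling, for all large $n$. These fixed points converge. If $\operatorname{Re}r_p=0$, the limiting holonomy is parabolic, and every limit of fixed points is its unique fixed point.

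*Boundary marked points.* Choose converging coordinates $z$ at the pole so that $v$ is the positive real direction and
$$\sqrt{\phi_n}=(1+O(z))\,d\zeta,\qquad\zeta=z^{-k/2},$$
uniformly in $n$. Choose $N$ so that the error term has modulus at most $\frac12$ on $\{\operatorname{Re}\zeta>N\}$.

Along a horizontal ray in this half-plane, $d\operatorname{Re}\zeta/dx\ge\frac23$. So the ray starting at $\zeta=N+2\delta$ tends to $v$ and stays in $\{d\ge\delta\}$. For fixed large $\delta$, (∗) applies to all these rays with the same $\theta_0$.

The developed rays converge in $C^1$ on compact intervals, so $I_n(s)\to I(s)$ for each $s$. We have $\xi_v(\phi_n)\in I_n(s)$, and $I(s)$ shrinks to $\xi_v(\phi)$. Hence $\xi_v(\phi_n)\to\xi_v(\phi)$.

This completes the proof of Theorem A. ∎

## 5. Proof of Theorem B

By equivariance we may assume that $\operatorname{Im}r_p>0$ for every $p$. We work in the universal cover.

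Put $\delta=h/4$, and take $h_0$ large enough for (∗) and Lemma 1(c) to apply. Each thick strip has height at least $2\delta$, and $|Z_\alpha|\le2D$ for every arc. Write $A\approx B$ if $A-B=O(De^{-\delta})$ with an absolute constant.

### A slit plane at each vertex

Fix a lifted marked point $v$. By (F3), the strips and half-planes with an end at $v$ are glued successively along rays to $v$. Choose a flat coordinate in which their leaves run rightwards to $v$. Their union becomes the slit plane
$$P_v=\mathbb C\setminus\bigcup_{t\ni v}\bigl(a_t+\mathbb R_{\le0}\bigr),$$
where $a_t$ is the position of the zero of the triangle $t$. If $v$ is on the boundary, there are finitely many slits. If $v$ lifts a puncture $p$, the slits are periodic. In that case the counterclockwise deck transformation $\mu$ moves points downwards, so it acts by $w\mapsto w-r_p/2$.

Let $P_v^\delta$ be the set of points at distance at least $\delta$ from the slits. It is invariant under rightward translation, so (∗) applies to its rightward rays. Far to the right, any two such rays are joined by vertical segments whose $g$-length tends to zero, by Lemma 1(c). So all their images have the same ideal endpoint $\eta$.

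Let $b$ be a Busemann function at $\eta$, and put
$$E=b\circ f+2x\quad\text{on }P_v.$$
Let $\theta$ be the angle from $f_x$ to the direction of $\eta$. By (∗), $\theta=O(e^{-\delta})$ on $P_v^\delta$. So (3) gives
$$dE=2(1-\cosh u\cos\theta)\,dx-2\sinh u\sin\theta\,dy=O(e^{-\delta})\quad\text{on }P_v^\delta.\tag{5}$$
The same estimate holds with any larger value of $\delta$.

We claim that $\eta=\xi_v$. For a boundary marked point this was shown in §3. For a puncture, $\mu$ permutes the rays and so fixes $\eta$. The difference
$$E\circ\mu-E=(b\circ\mu-b)-\operatorname{Re}r_p$$
is then a constant. By (5) it tends to zero as $x\to\infty$, so it is zero. Now (4) gives $\eta=\xi_v$. We have also shown that
$$E\circ\mu=E\quad\text{when }v\text{ lifts a puncture.}\tag{6}$$

### An exact identity

For each triangle $t$ there are unique Busemann functions $b_{t,v}$ at its three ideal vertices such that $b_{t,v}+b_{t,v'}=0$ on each side $\xi_v\xi_{v'}$. Define
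$$E_{t,v}=b_{t,v}\circ f+2\operatorname{Re}(w-a_t)\quad\text{on }P_v.$$
This function differs from $E$ by a constant. The family $(E_{t,v})$ is equivariant under deck transformations.

Let $\alpha$ be an arc ending at $v$, with the triangle $t$ above it and $t'$ below it in $P_v$. Then
$$E_{t',v}-E_{t,v}=\log Y_\alpha+\operatorname{Re}Z_\alpha.\tag{7}$$

To check this, place $\xi_v$ at $\infty$, so that the other vertices are $\xi_2<\xi_3<\xi_4$. Facing $v$, the triangle $t$ is on the left. So for $q$ in the upper half-plane,
$$b_{t,v}(q)=\log\frac{\xi_3-\xi_2}{\operatorname{Im}q},\qquad b_{t',v}(q)=\log\frac{\xi_4-\xi_3}{\operatorname{Im}q}.$$
Hence $b_{t',v}-b_{t,v}=\log Y_\alpha$. Also $2(a_t-a_{t'})=Z_\alpha$. This proves (7).

### Each $E_{t,v}$ is small

For a thick side $e$ of $t$, let the *test point* $z_{t,e}$ be the point of the strip or half-plane of $e$ reached by moving vertically a distance $\delta$ from the zero of $t$. It lies in $P_v^\delta$ for both ends $v$ of $e$. We need two observations.

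**(i)** *Suppose two thick edges at $v$ are equal, consecutive, or separated by one thin edge. Then the values of $E$ at their test points agree up to $\approx$.*

At most two slits lie at heights between the two test points, and their tips are within $O(D)$ of both points. Move right until $\delta$ beyond those tips, then vertically, then horizontally to the second point. This path lies in $P_v^\delta$ and has length $O(D)$. Integrate (5) along it.

**(ii)** *If $e=vv'$ is a thick side of $t$ and $z=z_{t,e}$, then $E_{t,v}(z)+E_{t,v'}(z)\approx0$.*

On the strip or half-plane of $e$, the two coordinates $w-a_t$ are negatives of each other, so the flat terms cancel. By (∗), the directions from $f(z)$ to $\xi_v$ and $\xi_{v'}$ make an angle $\omega=\pi-O(e^{-\delta})$. Placing these ideal points at $0$ and $\infty$ gives
$$(b_{t,v}+b_{t,v'})(f(z))=2\log\frac{|f(z)|}{\operatorname{Im}f(z)}=-2\log\sin\frac\omega2\approx0.$$

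We now show that
$$E_{t,v}(z_{t,e})\approx0\quad\text{for each thick side }e\text{ of }t\text{ and each end }v\text{ of }e.\tag{8}$$

*Suppose $t$ has three thick sides.* By (i), the two test values at the $j$-th vertex agree with one number $\epsilon_j$ up to $\approx$. By (ii),
$$\epsilon_1+\epsilon_2\approx0,\qquad\epsilon_2+\epsilon_3\approx0,\qquad\epsilon_3+\epsilon_1\approx0.$$
So every $\epsilon_j\approx0$.

*Suppose $t$ lifts a self-folded triangle.* Let $o$ be its vertex over the inner puncture, and let $e=vv'$ be its thick side. A generator $\nu$ of the stabilizer of $o$ sends $v$ to $v'$. The triangle $t'=\nu t$ shares the thin edge $\alpha=ov'$ with $t$.

By (6) and equivariance, $E_{t',o}=E_{t,o}$. So (7) gives the exact formula
$$\log Y_\alpha+\operatorname{Re}Z_\alpha=0\qquad(\alpha\text{ thin}).\tag{9}$$
Applying (7) at the other end of $\alpha$ now gives $E_{t',v'}=E_{t,v'}$. With $z=z_{t,e}$, we obtain
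$$E_{t,v}(z)=E_{t',v'}(\nu z)=E_{t,v'}(\nu z)\approx E_{t,v'}(z).$$
The last step is (i), applied to $e$ and $\nu e$. Together with (ii), this proves (8).

### Conclusion

Let $\alpha$ be a thick arc with adjacent triangles $t,t'$, and evaluate (7) at $z_{t,\alpha}$. By (8) and (i),
$$E_{t,v}(z_{t,\alpha})\approx0,\qquad E_{t',v}(z_{t,\alpha})\approx E_{t',v}(z_{t',\alpha})\approx0.$$
Hence $\log Y_\alpha+\operatorname{Re}Z_\alpha\approx0$, which is the required bound. For a thin arc, add (9) to the bound for its encircling edge.

Finally, replacing $\phi$ by $R^2\phi$ preserves the signed WKB triangulation and multiplies $h$, $D$ and all periods by $R$. For $Rh>h_0$ the error is at most $KRDe^{-Rh/4}$, which tends to zero. ∎

## 6. Proof of the Main Theorem

We use the same published dictionary as [A]. It involves no harmonic maps.

**(D1)** ([BS, §§9–11]; [A2, Theorems 10.1 and 10.3].) For an amenable surface, the exchange graph of $\mathcal D$ is the flip graph of tagged triangulations. The simple objects $S_\alpha$ of a heart correspond to the tagged arcs, and the Euler form corresponds to the exchange matrix. There are an isomorphism $\mathcal G_\Delta(\mathcal D)\cong\mathrm{MCG}^\pm$ and an equivariant isomorphism $\Sigma(Q,W)\cong\mathcal Q^\pm$. For a dense set of stability conditions $(\mathcal A,Z)$ with a given heart, the corresponding differential is generic, its tagged WKB triangulation is that of $\mathcal A$, and $Z(S_\alpha)=\widehat Z_\alpha$.

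**(D2)** ([FG]; [AB, §9].) The coordinates $X_\alpha$ depend only on the tagged triangulation and tagged arc. Under flips they change by cluster Poisson transformations.

By definition, $\mathcal T(Q)$ is glued from one copy of $\mathbb R_{>0}^n$ for each vertex of the exchange graph, using these same transformations. So (D1) and (D2) identify $\mathcal T(Q)$ equivariantly with $\mathcal T^\pm$, with $X_{[S_\alpha]}=X_\alpha$.

Define $\widehat\Psi$ to be $\Psi$ under these identifications. By Theorem A, it is continuous and equivariant.

For $\sigma=(\mathcal A,Z)$, put $h=\min_\alpha\operatorname{Im}Z(S_\alpha)$ and $D=\max_\alpha|Z(S_\alpha)|$. By Theorem B and (D1),
$$\bigl|\log X_{[S_\alpha]}(\widehat\Psi(\sigma))+\operatorname{Re}Z(S_\alpha)\bigr|\le KDe^{-h/4}$$
for a dense set of those $\sigma$ with heart $\mathcal A$ and $h>h_0$. Both sides are continuous in $\sigma$, so the bound holds for all of them.

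Write $\gamma=\sum_\alpha n_\alpha[S_\alpha]$. Both $\log X_\gamma$ and $Z(\gamma)$ are additive in $\gamma$. So whenever $Rh>h_0$,
$$\bigl|\log X_\gamma(\widehat\Psi(\mathcal A,RZ))+R\operatorname{Re}Z(\gamma)\bigr|\le K\Bigl(\sum_\alpha|n_\alpha|\Bigr)RD\,e^{-Rh/4}.$$
Since $h>0$, the right side tends to zero exponentially as $R\to\infty$. ∎
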